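\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Dbf}{\mathbf D}
\newcommand{\Nbf}{\mathbf N}
\newcommand{\ybf}{\mathbf y}
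\newcommand{\zbf}{\mathbf z}
\newcommand{\kf}{\mathfrak k}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\paN}{\partial_{\mathrm N}}
\newcommand{\paD}{\partial_{\mathrm D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}

\title{A Short Construction of Boundary Compactified\\ Imaginary Liouville Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xiao and Xie that Boundary Compactified Imaginary Liouville Theory (BCILT) has square-integrable amplitudes which obey the Weyl, spin and gluing axioms. All screening charges have the same sign, so they repel each other, and every amplitude is a Coulomb gas series dominated by an exponential series. The axioms then follow term by term from Gaussian identities. The curvature terms are handled by one application of Stokes' formula, and all gluings by one change of variables. The proof also extends the range of the electric charges from $(Q,\infty)$ to $(-2/\beta,\infty)$.
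\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Segal's formulation \cite{Segal}, a Conformal Field Theory (CFT) assigns operators to surfaces with parametrized boundary, in such a way that gluing surfaces composes the operators. Probability theory has produced interacting examples. Liouville theory was constructed in \cite{DKRV}, and its gluing axioms were proved in \cite{GKRV}, then in \cite{GRW} in the presence of a Neumann boundary.

Guillarmou, Kupiainen and Rhodes \cite{CILT} constructed a non-unitary counterpart, in which the field takes values in the circle $\Tb_R=\Rb/2\pi R\Zb$ and the couplings are imaginary. Xiao and Xie \cite{XX} extended it to surfaces with Neumann boundary and corners. Their theory, \textbf{BCILT}, has the action
\[S_{\mathrm L}(\phi)=\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+\ii QK_g\phi\big)\,\dd v_g+\frac{\ii Q}{2\pi}\int_{\pa\Sigma}k_g\phi\,\dd\ell_g+\mu\int_\Sigma e^{\ii\beta\phi}\,\dd v_g+\int_{\paN\Sigma}\mu_\pa\,e^{\ii\frac\beta2\phi}\,\dd\ell_g,\]
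where $K_g$ is the scalar curvature and $k_g$ is the geodesic curvature, equal to $1$ on the boundary of the unit disk. The method of \cite{CILT} has since been carried over to Toda theory \cite{Yao}, and both constructions underlie the Ward identities of \cite{XX2}. We know of no other proof of the main theorem of \cite{XX}. The purpose of this paper is to give a simpler one.

\subsection{Sketch of the proof}

The proof in \cite{XX} has three long parts, and we replace each of them.

\textbf{The potential.} In \cite{XX}, the electric operators are removed by an imaginary Cameron--Martin theorem for the Gaussian Multiplicative Chaos (GMC). This needs an analytic continuation and exponential moments of the GMC with singular weights, which are obtained from It\^o calculus and heat kernel estimates. We expand in $\mu$ and $\mu_\pa$ instead. The $n$-th term is an integral over $n$ positive charges $q_i$, with interaction
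\[\exp\Big(-\sum_{i<j}q_iq_jC(y_i,y_j)\Big)\leq1,\]
because the covariance $C$ is nonnegative. The $n$-fold integral is thus bounded by the $n$-th power of a single integral. To identify the series with the probabilistic path integral we only need exponential moments with bounded weights, and these follow from Hoeffding's lemma.

\textbf{The curvature terms.} These are defined by cutting the surface, and their independence of the cuts is proved in \cite{XX} by following elementary moves and reducing to \cite[Appendix A]{CILT}. We express them through the connection form of a direction field. No cut appears in the resulting formula, and the behavior under conformal changes, rotations and gluing can be read off from it.

\textbf{The topological sectors.} Gluing is divided into eight cases in \cite{XX}, with adapted cohomology representatives in each. We sum over harmonic circle-valued maps. A map which is harmonic off a curve is a harmonic map plus the harmonic extension of a real function on the curve, and this covers all cases at once.

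Several of these ideas have precedents. The Coulomb gas expansion goes back to \cite{DF}, and is applied in \cite{CILT,XX} to correlation functions once these have been constructed. Martingale bounds for imaginary chaos are due to \cite{LRV2}, and conditioning a chaos through the Markov property is used in \cite{APS,SSV}. Turning numbers relative to a vector field come from \cite{Reinhart,Chillingworth}, and our curvature formula is a concrete version of the description of background charge in differential cohomology \cite{Freed,MS}. Gluing by the Markov property and a determinant formula follows \cite{Pickrell,GKRV,GRW}. Obtaining the $L^2$ bound by doubling is an idea of \cite{XX}, which we need only for a positive free kernel.

We use the definitions of \cite{XX} and none of its results. Apart from standard facts on Green's functions and Gaussian fields, we quote two determinant formulas, \eqref{eq:PA} and \eqref{eq:BFK}, as \cite{XX} also does. The second serves only to evaluate the gluing constant.

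\subsection{Statement of the main results}

\begin{defn}
An \emph{extended surface} is a compact connected Riemann surface $\Sigma$ with piecewise real-analytic boundary and right-angled corners, together with the following data.
\begin{enumerate}[label=(\arabic*)]
\item Each smooth piece of the boundary is labeled Neumann or Dirichlet, and the label changes at each corner. The unions of these pieces, $\paN\Sigma$ and $\paD\Sigma$, may be empty.
\item Each Dirichlet piece has a real-analytic parametrization $\zeta$ by the unit circle $\Tb$ or the upper semicircle $\Tb_+$. In the second case $\zeta$ extends analytically by reflection across $\paN\Sigma$. The piece is \emph{outgoing} if $\zeta$ follows the boundary orientation, and \emph{incoming} otherwise.
\item There are distinct interior points $\zbf=(z_j)$ with nonzero tangent vectors $v_j$, and distinct points $x_j\in\paN\Sigma\setminus\paD\Sigma$.
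\end{enumerate}
\end{defn}

Conformal metrics $g$ and conformal factors $\rho$ are assumed to extend smoothly by reflection across $\paN\Sigma$. We fix $R>0$ and the following parameters:
\begin{itemize}
\item $\beta\in(0,\sqrt2)$ with $\beta R\in2\Zb$, or $\beta R\in\Zb$ if $\mu_\pa=0$.
\item $Q=\beta/2-2/\beta$ with $QR\in4\Zb$, or $QR\in2\Zb$ if there are no corners.
\item $\mu\in\Cb$ and a bounded measurable function $\mu_\pa:\paN\Sigma\to\Cb$.
\item Magnetic charges $m_j\in\Zb$ at $z_j$, and electric charges $\alpha_j$ at $z_j$ and $\eta_j$ at $x_j$ such that
\[\alpha_j,\eta_j>-\frac2\beta,\qquad\sum_j\alpha_jR+\sum_j\frac{\eta_j}2R\in\Zb.\]
\end{itemize}
Since $Q>-2/\beta$, this contains the range $\alpha_j,\eta_j>Q$ of \cite{XX}. The amplitude is formally
\[\Ac_{\Sigma,g}(F,b)=\int F(\phi)\prod_je^{\ii\alpha_j\phi(v_j)}\prod_je^{\ii\frac{\eta_j}2\phi(x_j)}\,e^{-S_{\mathrm L}(\phi)}\,\mathrm D\phi,\]
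where $\phi:\Sigma\setminus\zbf\to\Tb_R$ winds $m_j$ times around $z_j$ and has Dirichlet boundary value $b$. The rigorous meaning is given in Definition~\ref{def:amp}. The measure $\dd b$ and the space $\Ec$ of observables are defined in Section~\ref{sec:free}.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{XX}}]\label{thm:main}
Let $F\in\Ec$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item \emph{(\textbf{Convergence})} The limit defining $\Ac_{\Sigma,g}(F,b)$ exists for every $b$, and also in $L^2(\dd b)$. If $\paD\Sigma=\varnothing$, it is a complex number.
\item \emph{(\textbf{Weyl anomaly})} If $\rho$ vanishes on $\paD\Sigma$, then
\[\Ac_{\Sigma,e^\rho g}(F)=\Ac_{\Sigma,g}\big(F(\cdot-\tfrac{\ii Q}2\rho)\big)\exp\Big(\frac{1-6Q^2}{96\pi}\int_\Sigma(|d\rho|_g^2+2K_g\rho)\,\dd v_g-\sum_j\Delta_{\alpha_j,m_j}\rho(z_j)-\frac12\sum_j\Delta_{\eta_j,0}\,\rho(x_j)\Big),\]
where $\Delta_{\alpha,m}=\frac\alpha2(\frac\alpha2-Q)+\frac{m^2R^2}4$.
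\item \emph{(\textbf{Spin})} Rotating each $v_j$ by an angle $\theta_j\in\Rb$ multiplies the amplitude by $e^{\ii R\sum_j(\alpha_j-Q)m_j\theta_j}$.
\item \emph{(\textbf{Gluing})} Let $\Sigma$ be an extended surface or a disjoint union of two. Let $\Sigma^\#$ be a connected surface obtained by gluing an outgoing (semi)circle of $\Sigma$ to an incoming one, let $\Cc$ be the resulting curve, and let $g$ be a conformal metric on $\Sigma^\#$. Then $F^\#(\phi)=F(\phi|_\Sigma)$ belongs to $\Ec$, and for every boundary value $b'$ on $\paD\Sigma^\#$,
\[\Ac_{\Sigma^\#,g}(F^\#,b')=\Lambda\int\Ac_{\Sigma,g}\big(F,(b,b,b')\big)\,\dd b,\qquad\Lambda=\Lambda_0\prod_{p\in\pa\Cc}|\zeta'(p)|_g^{1/8}.\]
The integral converges absolutely, $|\zeta'(p)|_g$ is the speed of $\zeta$ at the endpoint $p$, and $\Lambda_0$ is given by
\[\begin{array}{c|cc}&\Cc\text{ circle}&\Cc\text{ semicircle}\\\hline
\paD\Sigma^\#\neq\varnothing&(\sqrt2\pi)^{-1}&(2\pi)^{-3/4}\\
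\paD\Sigma^\#=\varnothing&\sqrt2&(2\pi)^{1/4}\end{array}\]
In particular, the amplitudes define a projective functor to Hilbert spaces.
\end{enumerate}
\end{thm}

\begin{rem*}
A few formulas in \cite{XX} need a correction or a convention for the theorem to hold. We adopt the following.
\begin{enumerate}[label=(\alph*)]
\item The entries $\sqrt2$ and $(2\pi)^{-3/4}$ are interchanged in \cite[Theorem 4.1]{XX}. Lemmas 4.2 and 4.3 there lead to the table above. The endpoint factor does not appear in \cite{XX}. It equals $1$ for circles and for the admissible metrics of \cite{GRW}, and rescaling $g$ shows that it is needed in general.
\item The sign of the boundary term in \eqref{eq:Z} is opposite to the printed one. This affects only part (2), where \eqref{eq:polyakov} forces our sign.
\item In the curvature term of \cite[Section 7.2]{XX}, the coefficient $\chi(\Sigma)$ of the constant mode has to be decreased by $\frac14$ for each corner, in agreement with Proposition 5.2 there.
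\item If the numbers $\alpha_jR$ and $\eta_jR/2$ are not all integers, the electric operators depend on a choice of paths to the marked points. We allow any choice. The paths are dragged along in (3) and kept in (4).
\item The observables of \cite{XX} are written using representatives of cohomology classes, whose growth must be limited for the sums to converge. Section~\ref{sec:obs} allows exponential growth, which includes harmonic representatives.
\end{enumerate}
\end{rem*}

\subsection{Open questions}

The condition $\beta^2<2$ is used in two places: to identify our series with a GMC expectation, and to integrate $d(y,\paD\Sigma)^{-\beta^2/2}$. It would be interesting to know whether subtracting counterterms along $\paD\Sigma$ in the series yields amplitudes that glue for $2\leq\beta^2<4$.

\subsection{Organization of the paper}

Sections~\ref{sec:geo} and~\ref{sec:free} set up the geometry and the free field. Sections~\ref{sec:glue}, \ref{sec:curv} and~\ref{sec:gmc} contain the three independent ingredients: free gluing, the curvature terms and the GMC. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:path}.

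\section{Geometric preliminaries}\label{sec:geo}

\subsection{Neumann doubling}

Let $\Sigma^{\#2}$ be the double of $\Sigma$ along $\paN\Sigma$, and $\tau$ its reflection. It has no corners. We call a function on $\Sigma$ or $\Tb_+$ \emph{smooth} if its even extension to $\Sigma^{\#2}$ or $\Tb$ is smooth, and we define Sobolev spaces in the same way. The Neumann condition is then automatic, and elliptic theory on $\Sigma$ is the even part of the Dirichlet theory on $\Sigma^{\#2}$. Note that $k_g=0$ on $\paN\Sigma$. We write $\Delta_g=d^*d$, and $\pa_n$ for the outward normal derivative. The curvature measure
\[\kf_g=\tfrac1{4\pi}K_g\,\dd v_g+\tfrac1{2\pi}k_g\,\dd\ell_g\qquad\text{satisfies}\qquad\kf_{e^\rho g}=\kf_g+\tfrac1{4\pi}(\Delta_g\rho\,\dd v_g+\pa_n\rho\,\dd\ell_g).\]

\subsection{Poisson and Dirichlet-to-Neumann operators}

We use $\zeta$ to identify $\paD\Sigma$ with copies of $\Tb$ and $\Tb_+$, and set $(\varphi,\varphi')=\int\varphi\varphi'\,\dd\theta$. The flux $\pa_\zeta u$ is defined by $\pa_\zeta u\,\dd\theta=\pa_nu\,\dd\ell_g$. Let $P\varphi$ be the harmonic extension of $\varphi$, let $\Dbf_\Sigma=\pa_\zeta P$, and let $\Dbf$ be the Fourier multiplier $|n|$. In the collar coordinates given by $\zeta$, the function $P\varphi$ differs from a cutoff of $\sum\varphi_nr^{|n|}e^{\ii n\theta}$ by the solution of a Dirichlet problem with smooth source. Hence $P:H^{-1/2}\to L^2(\Sigma)$ is continuous and $\Dbf_\Sigma-\Dbf$ is smoothing.

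A \emph{test measure} is a complex measure $h$ which is the sum of a bounded multiple of $\dd v_g$ and of smooth densities on finitely many smooth compact curves. Each curve is required to be either a Dirichlet piece or disjoint from $\paD\Sigma$. An example is $\kf_g$. The pairing $\la P\varphi,h\ra=\int P\varphi\,\dd h$ extends continuously to $\varphi\in H^{-1/2}$. All pairings are bilinear.

\subsection{Determinants}

Let $\det\Delta_g$ be the zeta-regularized determinant with mixed boundary condition. Set
\begin{equation}\label{eq:Z}
Z_{\Sigma,g}=\frac{e^{-\frac1{8\pi}\int_{\paD\Sigma}k_g\dd\ell_g}}{\sqrt{\det\Delta_g}}\quad\text{if }\paD\Sigma\neq\varnothing,\qquad Z_{\Sigma,g}=\sqrt{\frac{\vol_g\Sigma}{\det'\Delta_g}}\quad\text{if }\paD\Sigma=\varnothing.
\end{equation}
We quote the Polyakov--Alvarez formula (\cite{OPS}, and \cite[Theorem 2]{Krusell} for corners). On a surface with right-angled corners and the Dirichlet condition on the whole boundary, replacing $g$ by $e^\rho g$ changes $\log\det\Delta_g$ by
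\begin{equation}\label{eq:PA}
-\frac1{48\pi}\Big(\int_\Sigma(|d\rho|_g^2+2K_g\rho)\,\dd v_g+\int_{\pa\Sigma}(4k_g\rho+6\pa_n\rho)\,\dd\ell_g\Big)-\frac1{16}\sum_{p\text{ corner}}\rho(p).
\end{equation}
On a closed surface, the same holds for $\log(\det'\Delta_g/\vol_g\Sigma)$. The spectrum of $\Sigma^{\#2}$ is the union of the mixed spectrum and the fully Dirichlet spectrum of $\Sigma$. Subtracting two instances of \eqref{eq:PA} therefore gives
\begin{equation}\label{eq:polyakov}
\log\frac{Z_{\Sigma,e^\rho g}}{Z_{\Sigma,g}}=\frac1{96\pi}\int_\Sigma(|d\rho|_g^2+2K_g\rho)\,\dd v_g+\frac1{24\pi}\int_{\paD\Sigma}k_g\rho\,\dd\ell_g-\frac1{32}\sum_{p\text{ corner}}\rho(p).
\end{equation}

\section{Construction of the free field}\label{sec:free}

\subsection{Gaussian Free Fields (GFFs)}

If $\paD\Sigma\neq\varnothing$, let $X$ be the GFF with mixed boundary condition and covariance $C=2\pi\Delta_g^{-1}$. Then $C\geq0$ by the maximum principle.

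If $\paD\Sigma=\varnothing$, the field will be added to a uniform constant in $\Tb_R$, so we may shift it by any random constant. Fix a smooth triangulation of $\Sigma$ and a smooth probability measure $\varpi$ on an interior edge. Normalize the Neumann GFF to have $\varpi$-average zero. Its covariance is bounded below. We add an independent centered Gaussian constant of large variance, and obtain a field $X$ with covariance $C\geq0$.

In both cases we use the same $X$ for all conformal metrics. For a test measure $h$, the potential $C|h|=\int C(\cdot,y)\,|h|(\dd y)$ is bounded, so $\la X,h\ra$ is defined.

Put $\kappa(y)=1$ in the interior and $\kappa(y)=2$ on $\paN\Sigma$. Let $\delta_{y,\varepsilon}$ be the uniform probability measure on the geodesic circle of radius $\varepsilon$ about $y$ in $\Sigma^{\#2}$, folded onto $\Sigma$, and let $X_\varepsilon(y)=\la X,\delta_{y,\varepsilon}\ra$. We have $C(x,y)=C^{\#2}(x,y)+C^{\#2}(x,\tau y)$, up to a continuous function if $\paD\Sigma=\varnothing$. Here $C^{\#2}$ is the covariance on the double, which has the singularity $-\log d(x,y)$. It follows that the limit
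\begin{equation}\label{eq:W}
W(y)=W_g(y)=\lim_{\varepsilon\to0}\big(\Var X_\varepsilon(y)+\kappa(y)\log\varepsilon\big)
\end{equation}
exists off $\paD\Sigma$, and that $W_{e^\rho g}=W_g+\kappa\rho/2$. Moreover, for fixed $p\notin\paD\Sigma$, uniformly in $y$ and in small $\varepsilon$,
\begin{align}
0\leq C\delta_{p,\varepsilon}(y)&\leq-\kappa(p)\log d(y,p)+O(1),\label{eq:upper}\\
\Var X_\varepsilon(y)+\kappa(y)\log\varepsilon&\geq\kappa(y)\log d(y,\paD\Sigma)-O(1),\label{eq:lower}
\end{align}
where $d(y,\varnothing)=1$. The bound \eqref{eq:lower} is trivial when $\varepsilon\gtrsim d(y,\paD\Sigma)$. Otherwise it holds because $C^{\#2}$ dominates, up to a constant, the covariance on a coordinate disk about $y$ of radius comparable to $d(y,\paD\Sigma)$. This argument shows that \eqref{eq:lower} holds with a uniform constant when $\paD\Sigma$ is enlarged by finitely many arcs.

\subsection{Harmonic fields}

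A \emph{boundary value} is $b=b_0+\varphi$, where on each Dirichlet piece $b_0=c+kR\theta$ and $\varphi\in H^{-1/2}$ has mean zero. Here $c\in\Tb_R$ and $k\in\Zb$, with $k=0$ on semicircles. The measure $\dd b$ is the product of Lebesgue measure in $c$, counting measure in $k$, and the centered Gaussian measure $\dd\varphi$ with covariance $\pi\Dbf^{-1}$.

A \emph{smooth field} is a smooth map $u:\Sigma\setminus\zbf\to\Tb_R$ such that $u-m_jR\arg(z-z_j)$ extends smoothly across $z_j$, where $z$ is a holomorphic coordinate. It is \emph{harmonic} if $d^*du=0$ off $\zbf$. Its regularized energy is
\[E_g(u)=\lim_{\varepsilon\to0}\Big(\int_{d(\cdot,\zbf)>\varepsilon}|du|_g^2\,\dd v_g+2\pi R^2\sum_jm_j^2\log\varepsilon\Big),\qquad E_{e^\rho g}=E_g+\pi R^2\sum_jm_j^2\rho(z_j).\]
A harmonic field $u$ has no flux at $\zbf$. By Green's formula, for $f$ real, continuous, piecewise smooth and zero on $\paD\Sigma$,
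\begin{equation}\label{eq:orth}
\int_\Sigma\la du,df\ra_g\,\dd v_g=0.
\end{equation}

Let $\Uc_b$ be the set of all $u=u_0+P\varphi$, where $u_0$ is a harmonic smooth field with boundary value $b_0$. If $\paD\Sigma\neq\varnothing$, let $\dd u$ be its counting measure. If $\paD\Sigma=\varnothing$, it is a union of circles $\{u+c:c\in\Tb_R\}$, and $\dd u$ is $\dd c$ on each. Define
\[4\pi S(u)=E_g(u_0)+2(\varphi,\pa_\zeta u_0)+(\varphi,(\Dbf_\Sigma-\Dbf)\varphi).\]
This is continuous in $\varphi\in H^{-1/2}$, and
\begin{equation}\label{eq:S}
4\pi S(u)=E_g(u)-(\varphi,\Dbf\varphi)\qquad\text{for smooth }\varphi.
\end{equation}
The \emph{compactified free field} is $\phi=u+X$ under the measure $Z_{\Sigma,g}\,e^{-S(u)}\dd u\otimes\Pb(\dd X)$.

Let us check that this is the measure of \cite[Sections 3.3 and 3.4]{XX}. There one chooses, in each homotopy class relative to $\paD\Sigma$, a smooth field $w$ with boundary value $b_0$ and $\pa_\zeta w=0$. The field $w+P\varphi+X$ is given the weight
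\[\exp\Big(-\frac1{4\pi}\Big[E_g(w)+2\int_\Sigma(X+P\varphi)\,d^*dw\,\dd v_g+(\varphi,(\Dbf_\Sigma-\Dbf)\varphi)\Big]\Big).\]
Solving $\Delta_gf=d^*dw$ with $f|_{\paD\Sigma}=0$ gives the harmonic field $u_0=w-f$ of this class. It is unique, up to a constant if $\paD\Sigma=\varnothing$. By Green's formula, the weight equals $e^{-S(u)}\exp(-\frac1{4\pi}\int|df|_g^2\,\dd v_g-\frac1{2\pi}\int X\Delta_gf\,\dd v_g)$. By the Cameron--Martin theorem, the last factor gives $X+f$ the law of $X$, modulo constants if $\paD\Sigma=\varnothing$. The two measures therefore agree.

\subsection{Observables}\label{sec:obs}

A \emph{linear observable} is $L(u)=\int_\Sigma du\wedge\lambda$, where $\lambda$ is a real $C^\infty$ $1$-form which vanishes near $\paD\Sigma$ and pulls back to zero on $\paN\Sigma$. For real $Y$ we have $L(u+Y)=L(u)-\int Yd\lambda$. A \emph{weight} is a function $\Omega=\exp\sum_i|L_i|$, with finitely many linear observables $L_i$.

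\begin{defn}
An \emph{exponential observable} is a measurable function $\Theta$ on smooth fields such that, for some weight $\Omega$, some test measure $h$ and all real smooth $Y$,
\[|\Theta|\lesssim\Omega,\qquad\Theta(u+Y)=\Theta(u)\,e^{\ii\la Y,h\ra}.\]
The space $\Ec$ is spanned by the products $\Theta L_1\cdots L_n$ of one exponential and $n\geq0$ linear observables.
\end{defn}

The translation rules define $F(u+Y)$ for $F\in\Ec$ whenever $Y$ can be paired with test measures. In particular this applies to $Y=P\varphi+X$ and to $Y=-\frac{\ii Q}2\rho$.

The space $\Ec$ contains the observables of \cite[Section 7]{XX}, which are spanned by products of three kinds of factors:
\begin{itemize}
\item A bounded function of the periods of $du$. This is an exponential observable with $h=0$.
\item A character $e^{\ii nc/R}$ of the constant mode on $\Sigma$ or on a Dirichlet circle. This is an exponential observable with $h$ a multiple of $\dd v_g$ or $\dd\theta$.
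\item A polynomial in pairings $\int(u-w)h\,\dd v_g$. Here $w$ represents the cohomology class of $du$, and $h$ is smooth with mean zero and vanishes near $\paD\Sigma$. By de Rham's theorem, $h\,\dd v_g=-d\lambda$ with $\lambda$ as above, so the pairing is $L(u)-L(w)$. Periods are linear observables, with $\lambda$ closed. Hence $u\mapsto L(w)$ is an exponential observable as soon as $\|dw\|_{L^1}$ grows at most exponentially in the periods.
\end{itemize}

\begin{lem}\label{lem:theta}
For every weight $\Omega$ and every $b$, the integral $\Zc_\Omega(b)=\int_{\Uc_b}\Omega(u)\,e^{-S(u)}\,\dd u$ is finite.
\end{lem}
\begin{proof}
Two elements of $\Uc_b$ differ by a harmonic map $\Sigma\to\Tb_R$ which vanishes on $\paD\Sigma$. Its differential $\omega$ has integrals in $2\pi R\Zb$ over all cycles relative to $\paD\Sigma$. If these integrals vanish for a real combination of such forms, then that combination is $df$ with $f$ harmonic and zero on $\paD\Sigma$, so it is zero. Thus the forms $\omega$ make up a lattice in a finite-dimensional space. On this lattice each $L_i$ is affine, and $S$ is a quadratic polynomial with positive definite leading part $\frac1{4\pi}\int|\omega|_g^2\,\dd v_g$. Each lattice point corresponds to one point or one circle in $\Uc_b$.
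\end{proof}

\section{Gluing for the free field}\label{sec:glue}

All definitions extend to disjoint unions of surfaces with Dirichlet boundary. Let $\Sigma^\#$ be a connected surface obtained from $\Sigma$ by gluing one or several pairs of Dirichlet pieces, and let $\Cc$ be the union of the seams. We mark objects on $\Sigma^\#$ with $\#$.

For real $\psi\in H^{-1/2}(\Cc)$, let $H\psi=P(\psi,\psi,0)$ be its harmonic extension to $\Sigma$. Let $Ju$ denote the sum of the fluxes $\pa_\zeta u$ on the two sides of $\Cc$, and put $\Nbf=JH$. Then $\Nbf-2\Dbf$ is smoothing, and $(\psi,\Nbf\psi)=\int|dH\psi|_g^2\,\dd v_g$ for smooth $\psi$. So $\Nbf$ is invertible if $\paD\Sigma^\#\neq\varnothing$. Otherwise its kernel consists of the constants, and we invert it on their orthogonal complement. Let $\Pb_\Cc$ be the centered Gaussian measure with covariance $2\pi\Nbf^{-1}$.

The Markov property of the GFF says that $X^\#$ has the law of $X+H\psi$, with $\psi\sim\Pb_\Cc$ independent of $X$. Equivalently,
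\begin{equation}\label{eq:markov}
C^\#=C+2\pi H\Nbf^{-1}H^*,
\end{equation}
up to a kernel of the form $f(x)+f(y)$ if $\paD\Sigma^\#=\varnothing$. To verify this, take a smooth density $h$, of total mass zero in the latter case. Then $C^\#h-Ch$ is harmonic off $\Cc$, so it equals $H\psi$ for some $\psi$. Green's formula gives $\Nbf\psi=-JCh=2\pi H^*h$.

\begin{prop}[\textbf{Gluing}]\label{prop:glue}
There is a constant $Z_\Cc\in(0,\infty)$, independent of the conformal metric, such that for every $b'$ and every measurable $\Psi\geq0$,
\[\int\dd b\int_{\Uc_{(b,b,b')}}\Psi(u)\,e^{-S(u)}\,\dd u=Z_\Cc\int_{\Uc^\#_{b'}}\Big(\int\Psi(u^\#+H\psi)\,\Pb_\Cc(\dd\psi)\Big)e^{-S^\#(u^\#)}\,\dd u^\#.\]
\end{prop}
\begin{proof}
Suppose first that $\paD\Sigma^\#\neq\varnothing$. For $u\in\Uc_{(b,b,b')}$, the field $u-H\psi$ has equal values on the two sides of $\Cc$. It is therefore harmonic across $\Cc$ if and only if $Ju=\Nbf\psi$. Hence
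\[\Uc^\#_{b'}\times H^{-1/2}(\Cc)\to\bigsqcup_b\Uc_{(b,b,b')},\qquad(u^\#,\psi)\mapsto u=u^\#+H\psi\]
is a bijection.

Fix $u^\#$ and write $u^\#|_\Cc=kR\theta+t$ with $t$ real and smooth. Then $b=kR\theta+t+\psi$ modulo $2\pi R$. Let $\dd\psi=\dd c\,\dd\varphi$, where now $c$ ranges over $\Rb$ on each seam. The sum over all $\psi$ which give the same $b$ unfolds each integral over $\Tb_R$ into an integral over $\Rb$. So $\dd b\,\dd u$ becomes $\dd u^\#\,\dd(t+\psi)$. By Cameron--Martin,
\[\dd(t+\psi)=e^{-\frac1{2\pi}[(t,\Dbf t)+2(\psi,\Dbf t)]}\,\dd\psi.\]
For smooth data, \eqref{eq:orth} gives $E_g(u)=E_g(u^\#)+(\psi,\Nbf\psi)$. By \eqref{eq:S},
\[4\pi S(u)=4\pi S^\#(u^\#)+(\psi,(\Nbf-2\Dbf)\psi)-2[(t,\Dbf t)+2(\psi,\Dbf t)],\]
and this extends to all data by continuity. The terms in $t$ cancel, and we obtain
\begin{equation}\label{eq:cov}
e^{-S(u)}\,\dd b\,\dd u=e^{-S^\#(u^\#)}\,\dd u^\#\otimes e^{-\frac1{4\pi}(\psi,(\Nbf-2\Dbf)\psi)}\,\dd\psi.
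\end{equation}

It remains to identify the last factor. Let $\Dbf_0$ and $\Nbf_0$ be obtained from $\Dbf$ and $\Nbf$ by adding the orthogonal projection onto the kernel. Let $\Pb_0$ be the centered Gaussian measure with covariance $2\pi(2\Dbf_0)^{-1}$, and let $l_i\in\{2\pi,\pi\}$ be the parameter lengths of the seams. The last factor in \eqref{eq:cov} equals
\[\prod_i\sqrt{2\pi^2/l_i}\;e^{-\frac1{4\pi}(\psi,(\Nbf-2\Dbf_0)\psi)}\,\Pb_0(\dd\psi).\]
Diagonalize the trace class operator $(2\Dbf_0)^{-1/2}(\Nbf-2\Dbf_0)(2\Dbf_0)^{-1/2}$. Its eigenvalues exceed $-1$ because $\Nbf>0$. The measure splits into one-dimensional Gaussians and equals $Z_\Cc\Pb_\Cc$, with
\begin{equation}\label{eq:ZC}
Z_\Cc=\mathfrak D^{-1/2}\prod_i\sqrt{2\pi^2/l_i},\qquad\mathfrak D=\det\nolimits_{\mathrm{Fr}}\big(\Nbf_0(2\Dbf_0)^{-1}\big).
\end{equation}

If $\paD\Sigma^\#=\varnothing$, the total flux $(Ju,1)$ vanishes, so $Ju=\Nbf\psi$ is still solvable. The map above is a bijection if we keep one $u^\#$ in each circle of $\Uc^\#$ and take $\psi$ modulo the constants $2\pi R\Zb$. Then \eqref{eq:cov} holds with counting measure on these $u^\#$, and its last factor is invariant under adding constants to $\psi$. Let $c$ be the mean of $\psi$ and $l=\sum l_i$. Replacing $\Nbf$ by $\Nbf_0$ multiplies that factor by $e^{-lc^2/4\pi}$, whose integral over $\Rb$ is $2\pi/\sqrt l$. The previous computation applied to $\Nbf_0$ shows that the factor is $Z_\Cc\,\dd c\otimes\Pb_\Cc$, where $Z_\Cc$ is \eqref{eq:ZC} multiplied by $\sqrt l/2\pi$. Absorbing $c$ into $u^\#$ restores the measure $\dd u^\#$.
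\end{proof}

\begin{cor}\label{cor:L2}
For every weight $\Omega$ on $\Sigma$, we have $\int\Zc_\Omega(b,b,b')\,\dd b<\infty$ for every $b'$. Moreover, $\Zc_\Omega\in L^2(\dd b)$ on every extended surface.
\end{cor}
\begin{proof}
A linear observable on $\Sigma$ is also one on $\Sigma^\#$, and $L(u^\#+H\psi)-L(u^\#)$ is a Gaussian variable which does not depend on $u^\#$. So the first claim follows from Proposition~\ref{prop:glue} and from Lemma~\ref{lem:theta} on $\Sigma^\#$. For the second, glue $\Sigma$ to its mirror image, which carries the magnetic charges $-m_j$, along all of $\paD\Sigma$. The first claim then reads $\int\Zc_\Omega(b)^2\,\dd b<\infty$. The metric need not be smooth across the seams, since it enters $S$ only through an additive constant.
\end{proof}

\begin{lem}\label{lem:const}
For a single seam, $Z_{\Sigma^\#,g}=\Lambda Z_\Cc Z_{\Sigma,g}$, with $\Lambda$ as in Theorem~\ref{thm:main}.
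\end{lem}
\begin{proof}
Suppose first that $g$ is admissible, meaning that it equals $|dz|^2/|z|^2$ in the collar coordinates near $\paD\Sigma$. The Burghelea--Friedlander--Kappeler formula \cite{BFK}, in the form of \cite[Proposition B.3]{GRW}, states that
\begin{equation}\label{eq:BFK}
\det{}'\Delta_{\Sigma^\#,g}=(2\pi)^{l/2\pi}\,\mathfrak D\,\det\Delta_{\Sigma,g}\times\begin{cases}1,&\paD\Sigma^\#\neq\varnothing,\\ l^{-1}\vol_g\Sigma^\#,&\paD\Sigma^\#=\varnothing.\end{cases}
\end{equation}
In these two cases $Z_\Cc$ equals $(2\pi^2/l\mathfrak D)^{1/2}$ and $(2\mathfrak D)^{-1/2}$ respectively. This gives the four values of $\Lambda_0$. A general metric is $e^\rho g$ with $g$ admissible, and $\zeta$ then has speed $e^{\rho/2}$. The right-hand sides of \eqref{eq:polyakov} for $\Sigma$ and $\Sigma^\#$ differ only by the two corners of $\Sigma$ at each $p\in\pa\Cc$. Hence $Z_{\Sigma^\#}/Z_\Sigma$ is multiplied by $\prod_pe^{\rho(p)/16}$.
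\end{proof}

\section{Curvature terms}\label{sec:curv}

We recall the definition from \cite{XX}. A \emph{separating family} $\boldsymbol\delta$ consists of a standard pair of simple closed curves on each handle, and of simple arcs which join the boundary components and the points $z_j$ into a tree. The curves have no other crossings. The arcs meet $\pa\Sigma$ orthogonally and away from the corners, and are tangent to $v_j$ at $z_j$. The complement of $\boldsymbol\delta$ is connected and planar, and its boundary curves are null-homologous in $\Sigma\setminus\zbf$. So a smooth field $u$ has a bounded real lift $\tilde u$ there. Let $[\tilde u]_\gamma\in2\pi R\Zb$ be its value on the left of $\gamma\in\boldsymbol\delta$ minus its value on the right. The curvature term is
\begin{equation}\label{eq:Kdef}
\Kc_g(u)=e^{\frac{\ii Q}{2\pi}K^{\boldsymbol\delta}(\tilde u)},\qquad K^{\boldsymbol\delta}(\tilde u)=\frac12\int_\Sigma K_g\tilde u\,\dd v_g+\int_{\pa\Sigma}k_g\tilde u\,\dd\ell_g+\sum_{\gamma\in\boldsymbol\delta}[\tilde u]_\gamma\int_\gamma k_g\,\dd\ell_g.
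\end{equation}
In \cite{XX} the jumps are written as periods of $du$ along dual cycles.

Choose $r\in\{2,4\}$ with $QR\in r\Zb$, taking $r=4$ if there are corners. A \emph{direction field} is a $C^\infty$ section $\xi$ of the complex line bundle $(T\Sigma)^{\otimes r}$ with nondegenerate zeros, which is a positive multiple of $n^{\otimes r}$ along $\pa\Sigma$ and of $v_j^{\otimes r}$ at $z_j$. Here $n$ is the normal vector. The two conditions at a corner agree because $\ii^4=1$. By transversality, direction fields exist, and their zeros can be chosen off any given finite union of curves.

Away from the zeros we can write locally $\xi=|\xi|\,e^{\otimes r}$, where $e$ is a unit vector field defined up to rotation by $2\pi/r$. The connection form $A=g(\nabla e,\ii e)$ does not depend on this choice. We have the structure equations
\begin{equation}\label{eq:structure}
dA=-\tfrac12K_g\,\dd v_g,\qquad k_g\,\dd\ell_g=A+d\vartheta\quad\text{along a curve with unit tangent }e^{\ii\vartheta}e.
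\end{equation}
Near a zero $y$ we have $|A|\lesssim d(\cdot,y)^{-1}$, and the integral of $A$ over a small circle tends to $2\pi\ind(y)/r$.

\begin{prop}\label{prop:curv}
If $\xi$ has no zero on $\boldsymbol\delta$, then
\begin{equation}\label{eq:Kframe}
\Kc_g(u)=\exp\Big(\frac{\ii Q}{2\pi}\int_\Sigma du\wedge A\Big)\prod_{\xi(y)=0}e^{\ii\frac Qr\ind(y)u(y)}.
\end{equation}
In particular, $\Kc_g(u)$ depends neither on $\boldsymbol\delta$ nor on the lift.
\end{prop}
\begin{proof}
The product makes sense because $QR/r\in\Zb$. Apply Stokes' formula to $\tilde uA$ on the surface cut along $\boldsymbol\delta$, with small disks removed around $\zbf$ and around the zeros. The circles around $\zbf$ contribute nothing in the limit, since $\tilde u$ and $A$ are bounded there. By \eqref{eq:structure},
\[K^{\boldsymbol\delta}(\tilde u)=\int_\Sigma du\wedge A+\frac{2\pi}r\sum_{\xi(y)=0}\ind(y)\tilde u(y)+\int_{\pa\Sigma}\tilde u\,d\vartheta+\sum_{\gamma\in\boldsymbol\delta}[\tilde u]_\gamma\int_\gamma d\vartheta.\]
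On each smooth piece of $\pa\Sigma$ we have $d\vartheta=0$. Each $\gamma$ is either closed or has $\vartheta\in\frac{2\pi}r\Zb$ at both ends, so $\int_\gamma d\vartheta\in\frac{2\pi}r\Zb$. After multiplication by $Q/2\pi$, the last sum lies in $2\pi\frac{QR}r\Zb\subset2\pi\Zb$. This proves \eqref{eq:Kframe}. To compare two separating families, choose $\xi$ with no zero on either.
\end{proof}

By \eqref{eq:Kdef}, $\Kc_g(u+Y)=\Kc_g(u)\,e^{\ii Q\la Y,\kf_g\ra}$. So $\Kc_g$ is an exponential observable of modulus one.

\begin{cor}\label{cor:curv}
The following hold for smooth fields.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item \emph{(\textbf{Change of conformal metric})} $\Kc_{e^\rho g}(u)=\Kc_g(u)\exp\big(\frac{\ii Q}{4\pi}\int\la du,d\rho\ra_g\,\dd v_g\big)$.
\item \emph{(\textbf{Change of tangent vectors})} Rotating each $v_j$ by $\theta_j$ multiplies $\Kc_g(u)$ by $e^{\ii QR\sum_jm_j\theta_j}$.
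\item \emph{(\textbf{Change under gluing})} For $u$ on $\Sigma^\#$, we have $\Kc_g^\#(u)=\Kc_g(u|_\Sigma)$.
\end{enumerate}
\end{cor}
\begin{proof}
We use \eqref{eq:Kframe}, with the zeros of $\xi$ off the separating families involved.

(1): Keep $\xi$. Then $A$ becomes $A+\frac12{*}d\rho$.

(2): Replace $\xi$ by $e^{\ii r\chi}\xi$, where $\chi$ equals $\theta_j$ near $z_j$ and is supported in small disks about these points. Then $A$ becomes $A+d\chi$, and $\int du\wedge d\chi=2\pi R\sum_jm_j\theta_j$ by Stokes' formula.

(3): Use the value of $r$ chosen for $\Sigma$. Take $\xi$ on $\Sigma^\#$ to be a positive multiple of $n^{\otimes r}$ along $\Cc$ as well. This is possible because a seam with endpoints meets the boundary orthogonally, and in that case $r=4$. Then $\xi$ is also a direction field on $\Sigma$, and the right-hand sides of \eqref{eq:Kframe} coincide.
\end{proof}

\section{Imaginary Gaussian Multiplicative Chaos}\label{sec:gmc}

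To treat the bulk and the boundary together, put
\[\nu=\mu\,\dd v_g+\mu_\pa\,\dd\ell_g|_{\paN\Sigma},\qquad q(y)=\beta/\kappa(y).\]
For $f$ measurable with $|f|\leq1$, the imaginary GMC is the $L^2$ limit (see \cite{LRV1} and \cite[Section 5]{CILT})
\[M(f)=\lim_{\varepsilon\to0}\int f\,\varepsilon^{-\kappa q^2/2}\,e^{\ii qX_\varepsilon}\,\dd\nu.\]
Since $\beta^2<2$, the function $d(\cdot,\paD\Sigma)^{-\beta^2/2\kappa}$ is $|\nu|$-integrable. By \eqref{eq:lower} and dominated convergence, for every real smooth density $h$,
\begin{equation}\label{eq:char}
\Eb\big[e^{\ii\la X,h\ra}M(f)\big]=e^{-\frac12\la Ch,h\ra}\int f\,e^{-\frac12q^2W-qCh}\,\dd\nu.
\end{equation}
These identities determine $M(f)$ among integrable functions of $X$, and we use nothing else about it. The next proof constructs a variable satisfying \eqref{eq:char}, so they may also be taken as its definition.

\begin{prop}\label{prop:gmc}
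For every $\lambda>0$, we have $\sup_{|f|\leq1}\Eb[e^{\lambda|M(f)|}]<\infty$. For every test measure $h$, with $q_i=q(y_i)$,
\begin{equation}\label{eq:series}
\Eb\big[e^{\ii\la X,h\ra-M(f)}\big]=e^{-\frac12\la Ch,h\ra}\sum_{n\geq0}\frac{(-1)^n}{n!}\int e^{-\sum_{i<j}q_iq_jC(y_i,y_j)}\prod_{i=1}^n\Big(f\,e^{-\frac12q^2W-qCh}\Big)(y_i)\,\nu(\dd y_i).
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1: A martingale.} Take a smooth triangulation of $\Sigma$, namely the one already fixed if $\paD\Sigma=\varnothing$. Subdivide each triangle $k$ times into four by midpoints, using its parametrization by a flat triangle. This gives $O(4^k)$ cells, uniformly bi-Lipschitz to equilateral triangles of side $2^{-k}$. Only $O(2^k)$ of them have an edge on $\paN\Sigma$. Let $\Gamma_k$ be the union of the closed edges which are not contained in $\paN\Sigma$. It is $|\nu|$-negligible.

By the Markov property \cite{Sheffield}, $X=Y_k+X^k$. Here $Y_k$ is harmonic off $\Gamma_k$, and $X^k$ is a GFF with the Dirichlet condition on $\Gamma_k$. The restrictions of $X^k$ to the cells are independent of each other and of $\mathcal F_k=\sigma(Y_0,\ldots,Y_k)$. On each cell, $Y_{k+1}-Y_k$ is a function of the corresponding restriction. This holds also when $\paD\Sigma=\varnothing$, because $\varpi$ is supported in $\Gamma_0$.

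Let $W_k$ be the function \eqref{eq:W} for $X^k$, so that $W=W_k+\Var Y_k$. Then $Y_{k+1}(y)-Y_k(y)$ has variance $W_k(y)-W_{k+1}(y)$. Hence the integrand of
\[M_k=\int f\,e^{\ii qY_k-\frac12q^2W_k}\,\dd\nu\]
is a martingale at $|\nu|$-almost every point.

\textbf{Step 2: Exponential moments.} For a cell $T$ of generation $k$, put $a_T=\int_Te^{-q^2W_k/2}\,\dd|\nu|$. By \eqref{eq:lower}, $a_T\lesssim\int_Td(\cdot,\Gamma_k)^{-\beta^2/2\kappa}\,\dd|\nu|$. By scaling, the bulk part of this integral is $O(2^{-k(2-\beta^2/2)})$ and the boundary part is $O(2^{-k(1-\beta^2/4)})$. Therefore
\[\sum_Ta_T^2\lesssim2^{-k(2-\beta^2)}+2^{-k(1-\beta^2/2)},\]
which is summable in $k$. Given $\mathcal F_k$, the contributions of the cells $T$ to $M_{k+1}-M_k$ are independent and centered. The contribution of $T$ is bounded by $a_T+\sum_{T'}a_{T'}$, where $T'$ runs over its four children.

Hoeffding's lemma \cite{Hoeffding} states that $\Eb[e^{\lambda U}]\leq e^{\lambda^2a^2/2}$ if $U$ is real and centered with $|U|\leq a$. We apply it to each cell of each generation and find
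\[\Eb\big[e^{\lambda\operatorname{Re}(M_k-M_0)}\big]\leq e^{O(\lambda^2)},\qquad\lambda\in\Rb,\]
uniformly in $k$ and $f$. The same holds for the imaginary part, and $M_0$ is bounded. So $\sup_{k,f}\Eb[e^{\lambda|M_k|}]<\infty$ for all $\lambda>0$, and $M_k$ converges almost surely to a limit $M_\infty$ with the same bound.

\textbf{Step 3: The expansion.} Let $C_k$ be the covariance of $Y_k$. We have $C_k\leq C$, since the covariance of $X^k$ is nonnegative. We also have $C_k\geq0$ by the maximum principle, since $C_k(\cdot,y)$ is harmonic off $\Gamma_k$ and equals $C(\cdot,y)$ on $\Gamma_k$. If $x\neq y$, then $C_k(x,y)=C(x,y)$ for large $k$. Consequently $|C_kh|\leq C|h|$ and $C_kh\to Ch$ pointwise.

The integral defining $M_k$ converges absolutely with a deterministic bound. So we may expand $e^{-M_k}$ and compute each Gaussian expectation. This gives \eqref{eq:series} for $M_k$, with $C$ replaced by $C_k$ inside the integrals. Since $q_iq_jC_k\geq0$, the $n$-th integrand is bounded by $\prod_ie^{-q^2W/2+qC|h|}(y_i)$, and this function of one variable is $|\nu|$-integrable. Let $k\to\infty$, using Step 2 on the left and dominated convergence on the right. We obtain \eqref{eq:series} for $M_\infty$. The same limit in the term $n=1$ alone shows that $M_\infty$ satisfies \eqref{eq:char}. Hence $M_\infty=M(f)$.
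\end{proof}

\section{BCILT path integrals}\label{sec:path}

\subsection{Correlation functions and Segal's amplitudes}

List all the marked points as $p_j$, with charge $a_j$ equal to $\alpha$ in the interior and to $\eta/2$ on the boundary. Our hypotheses read $\kappa(p_j)a_j>-2/\beta$ and $\sum_ja_jR\in\Zb$. Fix paths from an interior base point to the $p_j$. They avoid $\paD\Sigma$, meet $\zbf$ only at their ends, and arrive at $z_j$ with velocity $v_j$. Lift a field $u$ at the base point, continue the lift along the paths, and set
\[\Vc(u)=\exp\Big(\ii\sum_ja_j\tilde u(p_j)\Big).\]
This does not depend on the initial lift. If every $a_jR$ is an integer, it does not depend on the paths either. In the general case, the definition in \cite{XX} corresponds to paths in the complement of a separating family.

\begin{defn}[{\cite[Definitions 7.1 and 7.4]{XX}}]\label{def:amp}
The \emph{amplitude} $\Ac_{\Sigma,g}(F,b)$ is the limit as $\varepsilon\to0$ of
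\[\Ac^\varepsilon(F,b)=Z_{\Sigma,g}\int_{\Uc_b}\Eb\Big[(F\Kc_g^{-1})(u+X)\,\Vc(u)\prod_j\varepsilon^{-\kappa(p_j)a_j^2/2}e^{\ii a_jX_\varepsilon(p_j)}\;e^{-M(e^{\ii qu})}\Big]e^{-S(u)}\,\dd u.\]
When $\paD\Sigma=\varnothing$, it is called the \emph{correlation function}.
\end{defn}

The condition on $\beta R$ ensures that $e^{\ii qu}$ is defined $|\nu|$-almost everywhere. The integral converges absolutely by Proposition~\ref{prop:gmc}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:theta}. On a disjoint union we use one base point per component, and the amplitude of a product of observables factorizes.

It suffices to prove Theorem~\ref{thm:main} for exponential observables. Indeed, by Cauchy's formula,
\[\Theta L_1\cdots L_n=\oint_{|t_1|=1}\cdots\oint_{|t_n|=1}\Theta\,e^{\sum t_iL_i}\prod_i\frac{\dd t_i}{2\pi\ii\,t_i^2}.\]
The functions $\Theta e^{\sum t_iL_i}$ are exponential observables with a common weight, and their test measures are affine in $t$. All the bounds below are therefore uniform in $t$. From now on, $F=\Theta$ has weight $\Omega$ and test measure $h$.

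For distinct points $\ybf=(y_1,\ldots,y_n)$ away from $\paD\Sigma$ and the $p_j$, define
\[\Phi_\ybf(u)=\Theta(u)\,\Kc_g(u)^{-1}\,\Vc(u)\prod_ie^{\ii q_iu(y_i)},\qquad\sigma_\ybf=h-Q\kf_g+\sum_ja_j\delta_{p_j}+\sum_iq_i\delta_{y_i}.\]
Then $|\Phi_\ybf|\lesssim\Omega$. If $Y$ is real, and either smooth or a harmonic extension, then
\begin{equation}\label{eq:shift}
\Phi_\ybf(u+Y)=\Phi_\ybf(u)\,e^{\ii\la Y,\sigma_\ybf\ra}.
\end{equation}
Let $I(\sigma_\ybf)=\iint C\,\dd\sigma_\ybf\,\dd\sigma_\ybf$, where $C(y,y)$ is read as $W(y)$ at the atoms. Set
\[B_\ybf(b)=Z_{\Sigma,g}\;e^{-\frac12I(\sigma_\ybf)}\int_{\Uc_b}\Phi_\ybf(u)\,e^{-S(u)}\,\dd u.\]
If $\paD\Sigma=\varnothing$, then \eqref{eq:shift} with $Y$ constant shows that the integral vanishes unless $\sigma_\ybf$ is \emph{neutral}, meaning $\la1,\sigma_\ybf\ra=0$.

\begin{thm}[\textbf{Convergence}]\label{thm:CG}
As $\varepsilon\to0$, for every $b$ and in $L^2(\dd b)$, $\Ac^\varepsilon(\Theta,b)$ converges to
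\begin{equation}\label{eq:CG}
\Ac_{\Sigma,g}(\Theta,b)=\sum_{n\geq0}\frac{(-1)^n}{n!}\int B_\ybf(b)\,\nu^{\otimes n}(\dd\ybf).
\end{equation}
Moreover, there is $w\in L^1(|\nu|)$ such that $|B_\ybf(b)|\lesssim\Zc_\Omega(b)\prod_iw(y_i)$, uniformly in $n$, $\ybf$ and $b$.
\end{thm}
\begin{proof}
Apply \eqref{eq:series} with $f=e^{\ii qu}$ and the test measure $h_\varepsilon=h-Q\kf_g+\sum_ja_j\delta_{p_j,\varepsilon}$. We find that $\Ac^\varepsilon$ is given by \eqref{eq:CG}, with $e^{-I(\sigma_\ybf)/2}$ replaced by
\[\Big(e^{-\frac12\la Ch_\varepsilon,h_\varepsilon\ra}\prod_j\varepsilon^{-\kappa(p_j)a_j^2/2}\Big)\cdot e^{-\sum_{i<j}q_iq_jC(y_i,y_j)}\cdot\prod_i\Big(e^{-\frac12q^2W-qCh_\varepsilon}\Big)(y_i).\]
This expression does not involve $u$ or $b$, and it tends to $e^{-I(\sigma_\ybf)/2}$ by \eqref{eq:W}. Its first factor converges and does not depend on $\ybf$. Its second factor is at most $1$. By \eqref{eq:upper} and \eqref{eq:lower}, its third factor is bounded by $\prod_iw(y_i)$, where
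\[w(y)=\mathrm{const}\cdot d(y,\paD\Sigma)^{-\beta^2/2\kappa(y)}\prod_{j:\,a_j<0}d(y,p_j)^{q(y)\kappa(p_j)a_j}.\]
The first exponent exceeds $-1$. The others exceed $-2/\kappa(y)$, that is, $-2$ in the bulk and $-1$ on the boundary. The singularities lie on disjoint closed sets, so $w\in L^1(|\nu|)$.

Dominated convergence in $(n,\ybf,u)$ now gives \eqref{eq:CG} for every $b$. It also gives $|\Ac^\varepsilon(\Theta,b)|\lesssim e^{\int w\,\dd|\nu|}\Zc_\Omega(b)$. Since $\Zc_\Omega\in L^2(\dd b)$ by Corollary~\ref{cor:L2}, the convergence holds in $L^2(\dd b)$.
\end{proof}

\begin{rem*}
With the non-harmonic representatives of \cite{XX}, the regularized electric operators differ from ours in each homotopy class by a constant of modulus one which tends to $1$. By the same domination, the limit is unchanged.
\end{rem*}

This proves part (1) of Theorem~\ref{thm:main}. We check the other parts on each term of \eqref{eq:CG}.

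\subsection{Weyl anomaly}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Replace $g$ by $e^\rho g$. The set $\Uc_b$ and the covariance $C$ do not change. Neither does $\Phi_\ybf(u)$ for $u\in\Uc_b$, by Corollary~\ref{cor:curv}(1), \eqref{eq:orth} and continuity in $\varphi$. Write $\mathcal S=\int(|d\rho|_g^2+2K_g\rho)\,\dd v_g$. By \eqref{eq:polyakov} and the transformation rule for $E_g$, the product $Z_{\Sigma,g}e^{-S(u)}$ is multiplied by
\[\exp\Big(\frac{\mathcal S}{96\pi}-\frac{R^2}4\sum_jm_j^2\rho(z_j)\Big).\]
The measure $\sigma_\ybf$ changes by $\sigma'=-\frac Q{4\pi}(\Delta_g\rho\,\dd v_g+\pa_n\rho\,\dd\ell_g)$, and $C\sigma'=-\frac Q2\rho$. If $\paD\Sigma=\varnothing$, this holds up to a constant. The constant plays no role, since $\sigma'$ is neutral and we may assume that $\sigma_\ybf$ is neutral. Taking the change of $W$ into account, $I(\sigma_\ybf)$ increases by
\[-Q\la\rho,\sigma_\ybf\ra+\frac{Q^2}{8\pi}\int_\Sigma|d\rho|_g^2\,\dd v_g+\frac12\sum_{(p,a)}\kappa(p)a^2\rho(p),\]
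where the sum runs over the atoms $a\delta_p$ of $\sigma_\ybf$. So $e^{-I(\sigma_\ybf)/2}$ is multiplied by
\[e^{\frac Q2\la\rho,h\ra}\;e^{-\frac{6Q^2}{96\pi}\mathcal S}\prod_{(p,a)}\exp\Big(-\Big(\frac{\kappa(p)a^2}4-\frac{Qa}2\Big)\rho(p)\Big).\]
The first factor turns $\Theta$ into $\Theta(\cdot-\frac{\ii Q}2\rho)$. The coefficient $\kappa a^2/4-Qa/2$ equals $\Delta_{\alpha_j,0}$ at $z_j$ and $\frac12\Delta_{\eta_j,0}$ at $x_j$. At $y_i$ it equals $1/\kappa(y_i)$, because $\frac\beta2(\frac\beta2-Q)=1$. The factors at the $y_i$ thus cancel the change of $\nu$ into $e^{\rho/\kappa}\nu$. The remaining factors do not depend on $n$ or $\ybf$, and their product is the stated one.
\end{proof}

\subsection{Spin}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Only $\Vc$ and $\Kc_g$ depend on the $v_j$. Turning the end of the path at $z_j$ by $\theta_j$ adds $m_jR\theta_j$ to $\tilde u(z_j)$. So $\Vc$ is multiplied by $e^{\ii R\sum_j\alpha_jm_j\theta_j}$. By Corollary~\ref{cor:curv}(2), $\Kc_g^{-1}$ is multiplied by $e^{-\ii QR\sum_jm_j\theta_j}$.
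\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Linear observables and test measures on $\Sigma$ push forward to objects of the same kind on $\Sigma^\#$. Hence $F^\#\in\Ec$. The measure $\kf_g$ pushes forward to $\kf_g^\#$, because the geodesic curvatures on the two sides of $\Cc$ are opposite. We keep the paths defining $\Vc$. If $\Sigma$ has two components, we join their base points by a path, whose choice is irrelevant because each total charge lies in $\Zb/R$.

Take $\ybf$ off $\Cc$, which excludes a negligible set. Then $\sigma_\ybf$ pushes forward to $\sigma_\ybf^\#$. By Corollary~\ref{cor:curv}(3) and \eqref{eq:shift},
\[\Phi_\ybf(u^\#+H\psi)=\Phi^\#_\ybf(u^\#)\,e^{\ii(\psi,H^*\sigma_\ybf)}.\]
By Corollary~\ref{cor:L2}, Proposition~\ref{prop:glue} applies to the complex function $\Psi=\Phi_\ybf$. Computing the Gaussian integral in $\psi$, we get
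\[\int B_\ybf(b,b,b')\,\dd b=Z_\Cc Z_{\Sigma,g}\;e^{-\frac12\left[I(\sigma_\ybf)+2\pi(H^*\sigma_\ybf,\Nbf^{-1}H^*\sigma_\ybf)\right]}\int_{\Uc^\#_{b'}}\Phi_\ybf^\#(u^\#)\,e^{-S^\#(u^\#)}\,\dd u^\#.\]
By \eqref{eq:markov}, the bracket equals $I^\#(\sigma^\#_\ybf)$. If $\paD\Sigma^\#=\varnothing$, this requires $\sigma_\ybf^\#$ to be neutral, but otherwise the last integral vanishes. Lemma~\ref{lem:const} now gives
\[B^\#_\ybf(b')=\Lambda\int B_\ybf(b,b,b')\,\dd b.\]
We integrate in $\ybf$ and sum over $n$ as in \eqref{eq:CG}. Fubini's theorem applies by the bound in Theorem~\ref{thm:CG} and Corollary~\ref{cor:L2}, and yields the gluing formula.

Finally, assign to each circle or semicircle its space $L^2(\dd b)$. By part (1), an amplitude is the kernel of a Hilbert--Schmidt operator from the tensor product over the incoming pieces to the tensor product over the outgoing pieces. Two surfaces can be composed one seam at a time, and the resulting iterated integral converges absolutely by Corollary~\ref{cor:L2}. So the operator of a composite is the composite of the operators, up to a positive constant. This is the projective functor property.
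\end{proof}

\end{document}
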